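# PROPAGATING PHASE BOUNDARIES WITH LARGE DATA: EXISTENCE, UNIQUENESS AND BREAKDOWN

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem for an elastic bar with a trilinear stress function, whose phase boundaries obey a kinetic relation. LeFloch constructed solutions for small BV perturbations of one moving phase boundary. We construct solutions for arbitrary bounded measurable data with finitely many phase boundaries, which may have any speed and may collide. The solution exists until the strain is driven out of the phases. It is global for uniformly small perturbations of one boundary with states in the interior of the phases, whatever their total variation. For one boundary, finite total variation always implies uniqueness, and finite quadratic variation does so if the boundary is subsonic and moving. Both exponents are optimal. Finally, we answer in the negative the question of a total variation bound for large data.

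## 0. INTRODUCTION

The longitudinal motion of an elastic bar with strain $w$ and velocity $v$ is governed by
$$\partial_t w-\partial_x v=0,\qquad \partial_t v-\partial_x\sigma(w)=0. \tag{0.1}$$
We consider the trilinear material. The stress is $\sigma(w)=k_1w$ in phase 1, $\mathcal H_1=[-1,w_M]$, and $\sigma(w)=k_3w$ in phase 3, $\mathcal H_3=[w_m,\infty)$. It is affine and decreasing in between. Here $0<k_3<k_1$ and $0<w_M<w_m$, and the sound speeds are $c_i=\sqrt{k_i}$. Solutions $u=(v,w)$ must have their strain in $\mathcal H=\mathcal H_1\cup\mathcal H_3$ and satisfy the entropy inequality
$$\partial_t\Big(\frac{v^2}2+\int_0^w\sigma\Big)-\partial_x\big(\sigma(w)v\big)\le0. \tag{0.2}$$
We include the endpoint $w=-1$ so that the phases are closed.

These conditions do not determine the motion of a subsonic phase boundary (James [11]). Abeyaratne and Knowles [1] added a kinetic relation and an initiation criterion, and solved the Riemann problem. LeFloch [13] formulated the Cauchy problem in BV. His main result, Theorem 4.3 of [13], gives a global solution for small BV perturbations of one phase boundary of speed $V^*\neq0$. If $V^*=c_3$, it requires an additional relation between the two states, condition (3.2b) of [13]. The same paper asks about uniqueness, $L^\infty$ solutions, several phase boundaries, and a total variation bound for large data in the presence of nucleation.

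Later work dealt mainly with nonlinear stress functions. Colombo and Corli [6] constructed a Lipschitz semigroup, and Corli and Sablé-Tougeron [7] treated a sonic boundary. Asakura [3] and Hattori [10] studied existence and large time behavior, the former near the stationary Maxwell states. These works concern perturbations of small total variation. For piecewise linear materials, the reduction to an equation for the boundary and the study of repeated reflections go back to Pence [15] and Lin and Pence [14]. A related one-sided free boundary problem is solved in [8]. Weak solutions with microstructure, which are not subject to a kinetic relation, are constructed in [12]. For rough data in the genuinely nonlinear hyperbolic case, see [5].

In this paper we keep the material and the kinetic relations of [13], and we remove the restrictions on the data and on the speed.

Sections 1 to 3 concern existence. For every bounded measurable datum with finitely many phase boundaries, we construct an admissible solution, through all collisions, up to the time $T^*$ at which the strain is forced out of the phases (Theorem 3.1). We have $T^*=\infty$ for $L^\infty$-small perturbations of one boundary of any speed, with interior states. For sufficiently mobile boundaries, the same holds near the Maxwell states with any number of boundaries (Theorem 3.2).

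Section 4 concerns uniqueness. BV data of any size have only one solution up to the first collision, and also afterwards if no boundary is then supersonic. For a moving subsonic boundary, finite quadratic variation is enough. In the subsonic BV case the underlying fact is the uniqueness of solutions of an ordinary differential equation with transversal discontinuities (cf. Bressan [4]). The sonic case and the case of quadratic variation need other arguments.

Section 5 shows that these results are sharp in three respects. Uniqueness fails just below each of the two regularity classes. A collision can produce infinite total variation from piecewise constant data. For an open set of smooth data, no solution of bounded variation exists after the onset of nucleation. Thus the bound asked for in Remark 4.3 of [13] is false. We do not construct solutions beyond $T^*$.

## 1. FORMULATION OF THE PROBLEM FOR BOUNDED SOLUTIONS

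In this section we solve the jump relations and define admissible solutions without assuming bounded variation.

In a region occupied by phase $i$, system (0.1) is equivalent to
$$\partial_t\alpha+c_i\partial_x\alpha=0,\quad \partial_t\beta-c_i\partial_x\beta=0,\qquad \alpha=c_iw-v,\quad\beta=c_iw+v. \tag{1.1}$$
The symmetry $(x,v)\mapsto(-x,-v)$ exchanges $\alpha$ and $\beta$. We state all rules for a boundary with phase 1 on its left (subscript $-$) and phase 3 on its right (subscript $+$). The rules for the other orientation follow by symmetry.

Across such a boundary, with speed $V$, inequality (0.2) reads $Vf\ge0$, where $f=\frac12(k_1-k_3)(w_Mw_m-w_-w_+)$; see [13, Lemma 1.1 and (2.7)]. When $|V|<c_3$ one imposes the kinetic relation $f=\phi(V)$, that is,
$$w_-w_+=P(V):=w_Mw_m-\frac{2\phi(V)}{k_1-k_3}. \tag{1.2}$$
We use only the following assumptions, which are contained in (1.8) of [13]. The function $P$ is non-increasing on $(-c_3,c_3]$ and of class $C^2$ away from $0$. The limits $P(0\pm)$ and $P'(0\pm)$ exist, $P(c_3)=0$, and
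$$w_Mw_m\le P(V)\le w_M^2\,\frac{k_1-V^2}{k_3-V^2}\quad(V<0),\qquad w_m^2\,\frac{k_3-V^2}{k_1-V^2}\le P(V)\le w_Mw_m\quad(V>0). \tag{1.3}$$
A jump of $P$ at $0$ is filled in, so that $P(0)$ stands for any value in $[P(0+),P(0-)]$. Set
$$H(V)=\sqrt{P(V)\rho(V)},\qquad \rho(V)=\frac{(c_1+V)(c_3-V)}{(c_3+V)(c_1-V)}.$$

**Lemma 1.1.** *The graph $H$ has a non-increasing, locally Lipschitz inverse $\mathcal V:[0,\infty)\to(-c_3,c_3]$, with $\mathcal V(h)=c_3$ only for $h=0$. The functions*
$$W_-(h)=\frac{c_3+\mathcal V(h)}{c_1+\mathcal V(h)}\,h,\qquad W_+(h)=\frac{c_1-\mathcal V(h)}{c_3-\mathcal V(h)}\,h$$
*extend to locally Lipschitz functions on $[0,\infty)$, and $0\le W_-\le w_M$, $W_+\ge w_m$.*

**Proof.** We have
$$\frac{\rho'}{\rho}=-\frac{2(c_1-c_3)(c_1c_3+V^2)}{(k_1-V^2)(k_3-V^2)}. \tag{1.4}$$
Hence $H$ decreases strictly from $\infty$ to $0$. With $V=\mathcal V(h)$,
$$W_-W_+=P(V),\qquad W_\pm^2=P(V)\Big(\frac{k_1-V^2}{k_3-V^2}\Big)^{\pm1}, \tag{1.5}$$
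and the bounds on $W_\pm$ follow from (1.3). In particular $H\ge w_m(c_3-V)/(c_1-V)$. So $|H'|\ge H|\rho'|/(2\rho)$ is bounded away from zero, and $\mathcal V$ is Lipschitz. Near $h=0$, the Lipschitz continuity of $W_+$ follows from (1.5), since $P(V)/(c_3-V)$ is Lipschitz. □

Define the locally Lipschitz function
$$S(h,w)=\begin{cases}\mathcal V(h),&h\ge0,\\[1mm] c_3+(c_1-c_3)\dfrac{|h|}{\max(w,w_m/2)+|h|},&h<0.\end{cases}$$
As in [13], the relevant quantity at a boundary is the averaged strain
$$h=\frac{\alpha_-+\beta_+}{c_1+c_3}.$$

**Lemma 1.2.** *Let $w_-\in\mathcal H_1$ and $w_+\in\mathcal H_3$. A discontinuity of speed $V$ satisfies the Rankine–Hugoniot relations, the entropy inequality and, when $|V|<c_3$, the kinetic relation, if and only if*
$$V=S(h,w_+),\qquad \beta_-=2c_1\frac{c_3+V}{c_1+V}\,h-\alpha_-,\qquad \alpha_+=2c_3W_+(h)-\beta_+\ \text{ if } h>0. \tag{1.6}$$

**Proof.** The Rankine–Hugoniot relations are equivalent to
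$$(c_1+V)w_-=(c_3+V)h,\qquad (c_3-V)w_+=(c_1-V)h. \tag{1.7}$$
They imply $V^2=k_3-(k_1-k_3)w_-/(w_+-w_-)<k_1$.

If $w_->0$, then $|V|<c_3$ and $h>0$. In this case (1.2) means $h=H(V)$, so that $w_\pm=W_\pm(h)$. If $w_-\le0$, then $|V|\ge c_3$ and $f>0$. The entropy inequality gives $V\ge c_3$, hence $h\le0$, and the second relation in (1.7) gives $V=S(h,w_+)$.

Conversely, (1.6) implies (1.7), and it implies (1.2) when $h>0$. Moreover $Vf\ge0$, by (1.3) if $h>0$, and because $w_-\le0$ if $h\le0$. □

The boundary is therefore subsonic, sonic or supersonic according as $h>0$, $h=0$ or $h<0$. The next lemma is a standard fact about traces. We write $\delta_\chi$ for the measure $dt$ carried by the curve $x=\chi(t)$.

**Lemma 1.3.** *Let $\chi$ be Lipschitz, let $\Omega=\{x>\chi(t)\}$, and let $q\in L^\infty(\Omega)$ solve $\partial_tq+c\,\partial_xq=0$. Then $q$ has a trace $q_+(t)$, defined a.e. on $\{\chi'\ne c\}$, which is the limit in measure of $q(t,\chi(t)+\epsilon)$. For every continuous $F$,*
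$$(\partial_t+c\,\partial_x)\big(F(q)1_\Omega\big)=(c-\chi')F(q_+)\,\delta_\chi. \tag{1.8}$$
*The solution is determined by its initial value and by $q_+$ on $\{\chi'<c\}$, and these can be prescribed arbitrarily in $L^\infty$.*

**Proof.** We work on a bounded time interval. By the area formula, almost every line $x=z+ct$ meets the curve finitely many times, and transversally. The function $q$ is constant on each segment of the line inside $\Omega$. Let $q_+$ be this constant at the ends of the segment. The last assertion follows, and integration in $z$ gives (1.8).

Comparing (1.8) for $\chi$ and for $\chi+\epsilon$, we see that $(c-\chi')F(q(t,\chi+\epsilon))$ converges weakly to $(c-\chi')F(q_+)$. The choices $F(q)=q$ and $F(q)=q^2$ give strong convergence on $\{\chi'\neq c\}$. □

A **phase pattern** consists of finitely many Lipschitz curves $\chi_1(t)<\dots<\chi_N(t)$, which cut the $(t,x)$-plane into layers labelled alternately 1 and 3. The curves may meet at finitely many *collision times*. At such a time the collapsed layers are deleted, and adjacent layers with the same label merge. No layer is ever created, in accordance with the rule (1.12) of [13] that a new phase appears only when this is unavoidable.

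An **admissible solution** is a bounded weak solution of (0.1), (0.2), with a phase pattern such that $w\in\mathcal H_i$ in the layers labelled $i$. Its traces must satisfy the kinetic relation at almost every time at which a curve is subsonic.

A **free solution** is a bounded function, continuous in time with values in $L^1_{loc}$, with a phase pattern such that (1.1) holds in the layers. Along each curve (oriented as above) we require $-c_3<\chi'<c_1$ and (1.6) with $V=\chi'$, for almost every $t$. No constraint is imposed on the values of $w$.

**Lemma 1.4.** *A function is an admissible solution if and only if it is a free solution with $w\in\mathcal H_i$ in the layers labelled $i$.*

**Proof.** In each layer, the fluxes are linear in $(\alpha,\beta)$, and the entropy and its flux are affine in $(\alpha^2,\beta^2)$. By (1.8), the conditions (0.1), (0.2) thus reduce to (1.1) and the usual jump conditions for the traces. The traces of $w$ belong to the corresponding phases, since they are strong limits. When $\chi'$ is a characteristic speed, one trace is undefined. It does not enter the jump conditions, so we may choose it to make the state belong to its phase. Lemma 1.2 then applies. □

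In what follows, constants $C$ depend only on $\sigma$, $\phi$ and the $L^\infty$ norm of the data.

## 2. A SINGLE PHASE BOUNDARY

Here we construct free solutions with one boundary, which starts at $x=0$ and has label 1 on its left. For positive arguments, put
$$a(\xi)=\alpha(0,-\xi),\qquad b(\eta)=\beta(0,\eta),\qquad q_0(z)=\alpha(0,z).$$
Along the boundary, put
$$\xi=c_1t-\chi,\qquad \eta=\chi+c_3t,\qquad \zeta=\chi-c_3t.$$
The traces $\alpha_-$ and $\beta_+$ come directly from the initial line. Hence
$$h=\frac{a(\xi)+b(\eta)}{c_1+c_3}. \tag{2.1}$$
Since $h$ is bounded, we have $\xi',\eta'\ge1/C$. The sign of $\zeta'$ is opposite to that of $h$.

Write $q$ for $\alpha$ in $\Omega=\{x>\chi\}$, and set
$$e=2c_3W_+(\max(h,0))-b(\eta).$$
The problem is to find $\chi$ and $q$ such that
$$\chi'=S\Big(h,\frac{q_++b(\eta)}{2c_3}\Big),\qquad \partial_tq+c_3\partial_xq=0,\qquad q|_{t=0}=q_0,\qquad q_+=e\ \text{ where }h>0. \tag{2.2}$$
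The function $\beta$ to the left of the boundary is then determined by (1.6).

Regard $q(t,\cdot)$ as a function of $z=x-c_3t$, and let $M(t)=\max_{[0,t]}\zeta$. Then
$$q(t,z)=\begin{cases}q_0(z),&z>M(t),\\ e(s(z)),&\zeta(t)<z<M(t),\end{cases}\qquad s(z)=\max\{s\le t:\zeta(s)=z\}. \tag{2.3}$$
The function $s(z)$ is decreasing. Note that (2.2) has memory, since a supersonic boundary overtakes waves that it emitted earlier.

**Lemma 2.1.** *Let $u^n$ be free solutions on $[0,T]$ whose data are uniformly bounded and converge in $L^1_{loc}$ to $u_0$. Then a subsequence converges in $L^1_{loc}$ to a free solution with data $u_0$, and $\chi_n'\to\chi'$ in $L^1$.*

**Proof.** We extract subsequences freely, and so assume that $\chi_n\to\chi$ uniformly. For any continuous $\tilde a$, a change of variables gives
$$\|a_n(\xi_n)-a(\xi)\|_{L^1}\le C\|a_n-\tilde a\|_{L^1}+\|\tilde a(\xi_n)-\tilde a(\xi)\|_{L^1}+C\|\tilde a-a\|_{L^1}, \tag{2.4}$$
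with norms taken on bounded intervals. Hence $a_n(\xi_n)\to a(\xi)$, and likewise $b_n(\eta_n)\to b(\eta)$. So $h_n\to h$ and $e_n\to e$ in $L^1$ and almost everywhere.

On $\{h\ge0\}$ we obtain $\chi_n'\to\mathcal V(h)$ a.e. For $h=0$ this uses $|S(h_n,w)-c_3|\le C|h_n|$. On $\{h<0\}$ we have $\liminf\zeta_n'\ge|h|/C$. Thus $\zeta'$ and $h$ have opposite signs and vanish together.

Let $q$ solve the transport problem in (2.2) for the limit curve. Take $F(q)=q$ or $F(q)=q^2$. Let $\overline F$ and $\mu_F$ be the weak-star limits of $F(q^n)1_{\Omega_n}$ and of $\zeta_n'F(q^n_+)$. Passing to the limit in (1.8), we find that $\overline F$ solves the transport equation in $\Omega$, with initial value $F(q_0)$ and with $\zeta'\overline F_+=\mu_F$. On $\{h>0\}$ we have $\mu_F=\zeta'F(e)$. The uniqueness in Lemma 1.3 therefore gives $\overline F=F(q)$.

It follows that $q^n\to q$ strongly and that $\mu_F=\zeta'F(q_+)$. Expanding the square, we get
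$$\int_{\{h<0\}}\zeta_n'\,(q_+^n-q_+)^2\,dt\to0.$$
Hence $q_+^n\to q_+$ in measure on $\{h<0\}$, and we may pass to the limit in the first equation of (2.2). The traces $\beta_-^n$ then converge in $L^1$. The argument of (2.4) gives the convergence of $\beta^n$ to the left of the boundary. □

**Theorem 2.1.** *Every $u_0\in L^\infty$ gives rise to a free solution for all $t\ge0$.*

**Proof.** By Lemma 2.1 and a diagonal argument, it suffices to treat step functions with finitely many jumps. Since $\xi$ and $\eta$ increase, the pair $(a(\xi),b(\eta))$ changes only finitely many times. Between two changes, either $h\ge0$ or $h<0$. In the first case the boundary has constant speed and emits a constant value. In the second case it runs through finitely many steps of $q$, with constant speed on each. This defines an exact, piecewise constant solution. □

**Lemma 2.2.** *If $u_0\in BV$, then every free solution satisfies*
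$$\sup_tTV(u(t))+TV(\chi')\le C\,(1+TV(u_0))^2.$$

**Proof.** Put $K=1+TV(u_0)$. Since $\xi$ and $\eta$ are monotone, the functions $h$, $b(\eta)$ and $e$ have variation at most $CK$. We take them right-continuous. By (2.3), $TV(q(t))\le CK$ for all $t$.

Write $\chi'=\mathcal V(\max(h,0))+\nu$. The function $\nu$ vanishes outside the intervals $I_k$ that are the components of $\{h<0\}$. On $I_k$ the function $\zeta$ increases, so $q_+(t)=q(\inf I_k,\zeta(t))$ and $TV(q_+;I_k)\le CK$. For $h<0$ we have $|\nu|+|\partial_wS|\le C|h|$. Therefore
$$TV(\nu)\le C\sum_k\Big(TV(h;I_k)+K\sup_{I_k}|h|\Big)\le CK^2.$$
Here we used that $\min(h,0)$ vanishes somewhere between any two components. By (1.6), the same bound holds for $\beta_-$, and hence for $\beta(t,\cdot)$. □

This lemma requires no analogue of condition (3.2b) of [13], although strong waves may be emitted each time the boundary becomes subsonic.

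## 3. EXISTENCE OF ADMISSIBLE SOLUTIONS

We now allow several boundaries. Before a collision, waves are reflected infinitely many times, and the total variation may blow up (Theorem 5.2). The following estimate replaces the BV bound.

**Lemma 3.1.** *An admissible solution with $N$ initial phase boundaries is bounded by a constant that depends only on $\sigma$, $\phi$, $N$ and $\|u_0\|_{L^\infty}$.*

**Proof.** We first show that, with $C_0$ depending only on $\sigma$ and $\phi$,
$$\alpha_+\le\alpha_-+C_0\ \text{ if }h>0,\qquad \beta_-\le\beta_++C_0. \tag{3.1}$$
By (1.7),
$$\alpha_+-\alpha_-=(c_1-c_3)\frac{c_3+V}{c_1-V}\,w_+,\qquad \beta_--\beta_+=2c_1w_--(c_1+c_3)h.$$
If $0\le V<c_3$, then $h\le H(0-)$, so $w_+=W_+(h)$ is bounded. If $V<0$, then
$$(c_3+V)w_+=\frac{k_1-V^2}{c_3-V}\,w_-\le \frac{k_1w_M}{c_3}.$$
This proves the first inequality. The second follows from $w_-\le w_M$ and $h\ge-c_1/c_3$. The latter bound is a consequence of (1.7) and $w_-\ge-1$.

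Consider a time interval between two collisions. In each layer, a value of $\alpha$ comes either from the beginning of the interval or from the left boundary of the layer. By (3.1) and its mirror image, a value of the second kind exceeds the supremum of $\alpha$ in the preceding layer by at most $C_0$. So $\sup\alpha$ grows by at most $NC_0$ during the interval. The same holds for $\sup\beta$.

There are at most $N/2$ collision times. The lower bounds follow from $\alpha+\beta=2c_iw\ge-2c_1$. □

**Theorem 3.1.** *Let $u_0\in L^\infty(\mathbb R)$ have strain in $\mathcal H$ and finitely many phase boundaries. Then there is a free solution $u$ with data $u_0$ for which one of the following holds.*

1) *$u$ is an admissible solution for all $t\ge0$.*

2) *For some $T^*<\infty$, $u$ is admissible on $[0,T^*]$ and is defined slightly beyond $T^*$. Its strain leaves the phases on a set of positive measure in every strip $T^*<t<T^*+\epsilon$.*

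**Proof.** Let $d$ be the smallest distance between the initial boundaries $x_j$, and let $\tau=\min(1,d/(4c_1))$. For $t\le\tau$, the cones $|x-x_j|\le c_1t$ are disjoint, and each depends only on the data in $|x-x_j|\le d/2$. We use Theorem 2.1 inside each cone and d'Alembert's formula outside. This gives a free solution on $[0,\tau]$.

If the strain leaves the phases during this step, we are in case 2), by Lemma 1.4. Otherwise we repeat the construction from $u(\tau)$.

Suppose that the steps accumulate at a finite time $t_1$. Then $d\to0$, so some of the curves meet at $t_1$. By Lemma 3.1 the solution is bounded on $[0,t_1)$. By (1.1), $u(t)$ then converges in $L^1_{loc}$ as $t\uparrow t_1$. The limit has strain in $\mathcal H$ and fewer boundaries, and we restart from it. This can happen only finitely many times. □

In case 1) we put $T^*=\infty$. We next give conditions under which this case occurs.

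Let $u^*$ be a Riemann datum with $w_L^*\in\mathcal H_1$ and $w_R^*\in\mathcal H_3$. Let $h^*$ be its averaged strain, and put
$$V^*=S(h^*,w_R^*),\qquad w_-^*=\frac{c_3+V^*}{c_1+V^*}\,h^*.$$
We say that $u^*$ is *interior* if
$$w_L^*,\,w_-^*\in(-1,w_M),\qquad w_R^*>w_m,\qquad W_+(h^*)>w_m\ \text{ if }h^*\ge0. \tag{3.2}$$
The proof in [13] needs such a condition implicitly, since it uses that nearby states create no new phase. The condition cannot be dropped; see Remark 5.2.

The Maxwell strains are $\bar w_i=c_1c_3\sqrt{w_Mw_m}/k_i$. They lie in the interior of the phases.

**Theorem 3.2.** 1) *Let $u^*$ be interior, with any speed $V^*$. There is $\epsilon>0$ such that, if $\|u_0-u^*\|_{L^\infty}\le\epsilon$, every free solution is admissible for all times.*

2) *Suppose that $\phi$ is $C^1$ near $0$ and that*
$$0<\phi'(0)<(k_1-k_3)\,w_Mw_m\Big(\frac1{c_1}+\frac1{c_3}\Big). \tag{3.3}$$
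*There is $\epsilon>0$, independent of the number and the positions of the boundaries, with the following property. If*
$$|\alpha-c_i\bar w_i|\le\epsilon,\qquad|\beta-c_i\bar w_i|\le\epsilon\qquad\text{in the layers labelled } i \tag{3.4}$$
*at $t=0$, then every free solution satisfies (3.4) at all times. It is admissible, and all its boundaries are subsonic.*

**Proof.** 1) At any point, the strain is either given by d'Alembert's formula from the data on one side of the origin, or has one of the forms
$$w_-(s)+\frac{a(\xi')-a(\xi'')}{2c_1}\quad\text{(left)},\qquad W_+(h(s))+\frac{b(\eta')-b(\eta'')}{2c_3}\ \text{ with }h(s)>0\quad\text{(right)}. \tag{3.5}$$
We have $h=h^*+O(\epsilon)$. If $h^*<0$, the second form does not occur. In all cases $\chi'=V^*+O(\epsilon)$; for $h^*=0$ this follows from $|S-c_3|\le C|h|$. So the strain is everywhere within $O(\epsilon)$ of one of the values in (3.2).

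2) Put $\bar h=\sqrt{w_Mw_m}=H(0)$ and $p=-P'(0)/P(0)$. By (1.4) and (1.5),
$$W_-'(\bar h)=\frac{c_3}{c_1}\,\vartheta,\qquad W_+'(\bar h)=\frac{c_1}{c_3}\,\vartheta,\qquad \vartheta=\frac{p}{p+2(c_1-c_3)/(c_1c_3)}.$$
Condition (3.3) says that $0<\vartheta<(c_1+c_3)/(2c_1)$. Hence $2c_1W_-'/(c_1+c_3)$ and $2c_3W_+'/(c_1+c_3)$ lie in $(0,1)$ near $\bar h$.

Let a tilde denote the deviation from $c_i\bar w_i$. For small incoming deviations, (1.6) and the mean value theorem give
$$\tilde\beta_-=\lambda_-\tilde\beta_+-(1-\lambda_-)\tilde\alpha_-,\qquad \tilde\alpha_+=\lambda_+\tilde\alpha_--(1-\lambda_+)\tilde\beta_+,\qquad \lambda_\pm\in[0,1].$$
So if (3.4) holds at some time, it holds for a short time afterwards. It is also preserved under limits in time, in particular at collisions. Finally, for small $\epsilon$, (3.4) implies $w\in\mathcal H_i$ and $h>0$. □

**Remark 3.1.** 1) Smallness is not essential in part 1). We have $T^*=\infty$ whenever the values listed in its proof belong to the phases, and this can be checked on the ranges of the data.

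2) The same argument, applied near each point, gives $T^*>0$ for any BV datum whose local Riemann problems and limits at infinity are interior. At a point inside a layer, this means that the two states and the intermediate state given by (1.1) lie in the interior of the phase.

## 4. UNIQUENESS

The main step is a local result for one boundary, which covers all speeds at once. It allows $h$ to change sign infinitely often, and it requires no regularity of $q_0$.

**Lemma 4.1.** *In the setting of Section 2, suppose that $w(0,x)\ge w_m$ for $x>0$, and that $a$ and $b$ have bounded variation on some interval $(0,\epsilon_0)$. Then any two free solutions coincide for a short time.*

**Proof.** We use $\xi\in[0,\epsilon]$ as the independent variable, and primes now denote $d/d\xi$. For each solution,
$$(c_1-c_3)\eta=2c_3\xi+(c_1+c_3)\zeta,\qquad 1/C\le\eta'\le C.$$
Let $\theta$ be the total variation of $(a,b)$ on $(0,C\epsilon]$. It tends to $0$ with $\epsilon$. We set $\delta=\sup_{[0,\epsilon]}|\zeta_1-\zeta_2|$ and prove that $\delta\le C\theta\delta$.

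Put
$$\bar b=b(0+),\qquad \bar w=W_+(\max(h(0+),0)),\qquad \bar e=2c_3\bar w-\bar b.$$
Then $\sup|e_i-\bar e|+TV(e_i)\le C\theta$. A given point lies between $\eta_1(\xi)$ and $\eta_2(\xi)$ only for a set of $\xi$ of measure at most $C\delta$. Integrating against $|db|$, we get
$$\int_0^\epsilon|e_1-e_2|\,d\xi\le C\int_0^\epsilon|b(\eta_1)-b(\eta_2)|\,d\xi\le C\theta\delta. \tag{4.1}$$

By (2.3), $w_+\ge w_m-C\theta$. So the truncation in $S$ is inactive, and the second relation in (1.7) gives $(q_++b(\eta))\zeta'=-2c_3h$ in all regimes. We rewrite this as
$$(q_++\bar b)\,\zeta'=-\frac{2c_3\,(a+\bar b)+(c_1-c_3)\,(b(\eta)-\bar b)\,\eta'}{c_1+c_3}. \tag{4.2}$$
Let $\Phi(M)=\int_0^M(q_0+\bar b)\,dz$. Then $\Phi'\ge2c_3w_m-\theta\ge c_3w_m$ on the relevant range. By (1.8) and (2.3), the integral of the left side of (4.2) over $[0,\xi]$ equals
$$\Phi(M)-\int_\zeta^M(q+\bar b)\,dz=m-R,$$
where
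$$m=\Phi(M)-2c_3\bar w\,(M-\zeta),\qquad R=\int_\zeta^M(q-\bar e)\,dz.$$
Subtracting the resulting identities for the two solutions, we obtain
$$|m_1-m_2|\le|R_1-R_2|+\Big|\int_{\eta_1}^{\eta_2}(b-\bar b)\Big|\le|R_1-R_2|+C\theta\delta.$$

Fix $\xi$ and put $Z_i(s)=\max_{[s,\xi]}\zeta_i$. These functions are Lipschitz and non-increasing, and $|Z_1-Z_2|\le\delta$. The substitution $z=Z_i(s)$ in (2.3) gives $R_i=-\int_0^\xi(e_i-\bar e)\,dZ_i$. Therefore
$$|R_1-R_2|\le\Big|\int_0^\xi(e_1-\bar e)\,d(Z_1-Z_2)\Big|+\int_0^\xi|e_1-e_2|\,|Z_2'|\,ds\le C\theta\delta,$$
by an integration by parts and (4.1). Thus $\sup|m_1-m_2|\le C\theta\delta$.

It remains to recover $\zeta$ from $m$. We use running maxima, as in Skorokhod's reflection problem. We have $m_i\le\Phi(M_i)$, with equality whenever $\zeta_i=M_i$. Hence
$$\max_{[0,\xi]}m_i=\Phi(M_i(\xi)).$$
It follows that $|M_1-M_2|\le C\theta\delta$. The definition of $m$ then gives $|\zeta_1-\zeta_2|\le C\theta\delta$.

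So $\delta=0$ for small $\epsilon$, and the curve determines the rest of the solution. □

**Theorem 4.1.** *Let $u$ be an admissible solution on $[0,T]$ with $u_0\in BV$. Let $t_1$ be its first collision time, with $t_1=T$ if there is none.*

1) *On compact subintervals of $[0,t_1)$, $TV(u(t))$ is bounded and the speeds of the boundaries have bounded variation.*

2) *Every free solution with the same data, and in particular every admissible one, equals $u$ on $[0,t_1]$. It equals $u$ on $[0,T]$ if no boundary of $u$ is supersonic after $t_1$. This last condition always holds if $N\le2$ or if $w\ge0$.*

**Proof.** Part 1) follows from Lemma 2.2, applied in finitely many time steps.

For part 2), call a time $t$ *good* if, for every $x$, there is $\epsilon>0$ such that $\alpha(t,\cdot)$ is BV on $(x-\epsilon,x)$ and $\beta(t,\cdot)$ is BV on $(x,x+\epsilon)$. By Lemma 4.1 and the finite speed of propagation, two free solutions that agree with $u$ at a good time agree for a short time afterwards. It is therefore enough to show that all the times concerned are good. This holds for $t<t_1$ by part 1).

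Suppose that all times before $t$ are good. For small $\epsilon$, the interval $(x-\epsilon,x)$ lies in one layer at time $t$. The right boundary of a layer labelled $i$ has speed less than $c_i$. So on this interval $\alpha(t,\cdot)$ is a translate of $\alpha(t',\cdot)$, for $t'<t$ close to $t$. The same argument applies to $\beta$. Hence $t$ is good, even if it is a collision time.

Now suppose that $t\ge t_1$ is good and that no boundary is supersonic after $t$. For a short time, the incoming traces at each boundary are BV in time. By (1.6), the emitted waves are Lipschitz functions of these traces, so they are BV as well. The remaining parts of $\alpha$ and $\beta$ are translates of their values at time $t$. Hence all times slightly larger than $t$ are good, and the proof is complete. □

**Remark 4.1.** 1) Under the assumption of part 2) with $T=T^*$, the time $T^*$ is itself good. So no admissible solution extends beyond it, and $T^*$ is the exact life span in the absence of nucleation.

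2) For one boundary, Lemma 2.1 and Theorem 4.1 give continuous dependence on $[0,T^*]$ at every BV datum, with respect to bounded $L^1_{loc}$ convergence.

3) The limits of Glimm's scheme in [13, Theorem 4.3] are admissible solutions, so they all coincide.

We turn to rougher data. When $h>0$, the first equation of (2.2) is equivalent to
$$\frac{d\eta}{d\xi}=g\big(a(\xi)+b(\eta)\big),\qquad g(s)=\frac{c_3+V}{c_1-V},\quad V=\mathcal V\Big(\frac s{c_1+c_3}\Big). \tag{4.3}$$
We put $L=\log g$. The quadratic variation of a function $a$ on an interval is the supremum of $\sum|a(\xi_{j+1})-a(\xi_j)|^2$ over all increasing finite sequences in that interval. It is finite on bounded intervals for BV functions and for $C^{1/2}$ functions.

**Theorem 4.2.** *Consider one boundary. Suppose that all the values $(a(\xi)+b(\eta))/(c_1+c_3)$ lie in a compact subinterval of $(0,H(0+))$ or of $(H(0-),\infty)$, so that the boundary is subsonic and moving. If $a$ and $b$ have finite quadratic variation on bounded intervals, then the free solution is unique.*

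**Proof.** On the relevant range, $g$ is positive and of class $C^2$. Suppose that (4.3) has two distinct solutions. After a translation, we may assume that $\eta_1(0)=\eta_2(0)=0$ and that $\eta_1<\eta_2$ on $(0,\epsilon]$.

Let $\theta$ be the sum of the quadratic variations of $a$ on $(0,\epsilon]$ and of $b$ on $(0,\eta_2(\epsilon)]$. Quadratic variation is superadditive, so $\theta\to0$ as $\epsilon\to0$.

Define a decreasing sequence by $\xi_0=\epsilon$ and $\eta_2(\xi_{k+1})=\eta_1(\xi_k)$. Put $I_k=[\xi_{k+1},\xi_k]$ and $J_k=\eta_2(I_k)$. Then
$$\eta_1(I_k)=J_{k+1},\qquad \sum_k|J_k|<\infty. \tag{4.4}$$
Let $a_k$ and $b_k$ be the means of $a$ on $I_k$ and of $b$ on $J_k$. By Jensen's inequality, these two sequences have quadratic variation at most $\theta$. Put
$$o_k=\operatorname{osc}_{I_k}a+\operatorname{osc}_{J_k\cup J_{k+1}}b,$$
so that $\sum o_k^2\le C\theta$.

We have $\int_{I_k}(b(\eta_2)-b_k)\,\eta_2'\,d\xi=0$, and $\eta_2'=g(a_k+b_k)+O(o_k)$ on $I_k$. Hence the mean of $b(\eta_2)-b_k$ on $I_k$ is $O(o_k^2)$. Integrating (4.3) over $I_k$ and using Taylor's formula, we obtain
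$$\log\frac{|J_k|}{|I_k|}=L(a_k+b_k)+O(o_k^2).$$
The same computation for $\eta_1$ gives
$$\log\frac{|J_{k+1}|}{|I_k|}=L(a_k+b_{k+1})+O(o_k^2).$$
Consequently
$$\log\frac{|J_K|}{|J_0|}=\sum_{k<K}\big[L(a_k+b_{k+1})-L(a_k+b_k)\big]+O(\theta). \tag{4.5}$$

We estimate this sum by Young's method of deleting points [16]. To indices $0=k_0<\dots<k_n=K$, associate the sum
$$\sum_j\big[L(a_{k_j}+b_{k_{j+1}})-L(a_{k_j}+b_{k_j})\big].$$
Deleting an interior index $k_j$ changes it by at most
$$\|L''\|_\infty\,|a_{k_j}-a_{k_{j-1}}|\,|b_{k_{j+1}}-b_{k_j}|.$$
By the Cauchy–Schwarz inequality, this is at most $C\theta/(n-1)$ for some $j$. We delete the interior indices one at a time, and find that the right side of (4.5) is at most $C+C\theta\log K$ in absolute value.

Thus $|J_K|\ge e^{-C}|J_0|\,K^{-C\theta}$. For $C\theta\le1$, this contradicts (4.4). □

## 5. OPTIMALITY OF THE RESULTS

This section contains three counterexamples. They concern uniqueness, collisions and nucleation, in that order.

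Let $u^*$ be an interior datum that consists of a single subsonic boundary, and let $s^*=(c_1+c_3)h^*$. Put
$$\Delta(\epsilon)=L(s^*+\epsilon)-2L(s^*)+L(s^*-\epsilon).$$
For $p=1$ or $p=2$, consider the condition
$$|\Delta(\epsilon)|\ge c_0\,\epsilon^p\quad\text{for all small }\epsilon>0,\text{ with } c_0>0. \tag{5.1}$$
If $V^*\ne0$, it holds with $p=2$ whenever $L''(s^*)\ne0$. Given $\phi(V^*)$ and $\phi'(V^*)$, this excludes just one value of $\phi''(V^*)$. It holds with $p=1$ whenever $\mathcal V$ has a corner at $h^*$. This is the case at $h^*=H(0\pm)$ if $\phi$ jumps at $0$, that is, at the threshold where a pinned boundary starts to move.

**Theorem 5.1.** *Assume (5.1). There is a datum $u_0$ with a continuum of global admissible solutions, such that $u_0-u^*$ has compact support and belongs to $C^\gamma$ for every $\gamma<1/p$. For each such $\gamma$, its $C^\gamma$ norm can be made arbitrarily small.*

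**Proof.** For $n\ge n_0$, with $n_0$ large, put
$$\ell_n=\frac1{n\log^2n},\qquad \epsilon_n=\Big(\frac2{c_0n}\Big)^{1/p}.$$
Divide an interval $(0,\xi_*]$ into consecutive intervals $I_n$ of length $9\ell_n$, accumulating at $0$. Divide each $I_n$ into nine equal pieces.

We define two continuous functions $a(\xi)$ and $\mathbf b(\xi)$. They equal the unperturbed values $a^*$, $b^*$ for $\xi\ge\xi_*$. They are constant on the odd pieces and affine on the even ones. On the five odd pieces of $I_n$, from left to right, $(a-a^*,\mathbf b-b^*)$ takes the values
$$(0,0),\quad(0,\epsilon_n),\quad(-\epsilon_n,\epsilon_n),\quad(-\epsilon_n,0),\quad(0,0)$$
if $\Delta(\epsilon_n)>0$. Otherwise it takes these values in the reverse order. Set
$$\eta_0(\xi)=\int_0^\xi g(a+\mathbf b),\qquad b=\mathbf b\circ\eta_0^{-1},$$
and leave the other two Riemann invariants unperturbed. Then $\eta_0$ solves (4.3). Since $\epsilon_n\ell_n^{-\gamma}\to0$ for $\gamma<1/p$, the datum has the stated regularity and smallness.

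Let $\eta$ be another solution of (4.3), with $|\eta-\eta_0|\le c\,\ell_n$ on $I_n$ for a small fixed $c$. We follow the difference $\eta-\eta_0$ from the midpoint of one odd piece to the midpoint of the next. There are two cases.

- If $a$ varies on the even piece in between, then $b$ has the same constant value along both curves. The difference does not change.
- If $b$ varies, then $a$ is constant and (4.3) is autonomous. So $\eta(\xi)=\eta_0(\xi+\tau)$ for a constant $\tau$. The difference is multiplied by the ratio of the new value of $g$ to the old one.

Across $I_n$, from left to right, the difference is therefore multiplied by exactly $e^{|\Delta(\epsilon_n)|}\ge e^{2/n}$.

Now start with $\eta-\eta_0=d$ at $\xi_*$ and solve (4.3) backwards. By induction, $|\eta-\eta_0|\le C|d|\,(n_0/n)^2$ on $I_n$. If $|d|$ is small enough, this is less than $c\,\ell_n$ for every $n$, so the induction continues. Hence $\eta(0+)=0$ for all small $d$.

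Each of these curves defines a free solution with data $u_0$. It is global and admissible by Theorem 3.2. □

**Remark 5.1.** These data have finite $r$-variation for every $r>p$. So the exponent $2$ in Theorem 4.2 is optimal, and so is the exponent $1$ in Theorem 4.1 for the class of kinetic relations of [13]. The use of small loops to separate two trajectories is inspired by examples in the theory of rough differential equations; cf. Davie [9].

It was conjectured in [13, Remarks 1.4 and 4.3] that the BV theorem extends to finitely many boundaries. Our second example shows that this is false when the boundaries collide.

Suppose that $W_+$ has a local extremum, not necessarily strict, at a point $h^*$ with $V^*=\mathcal V(h^*)\in(0,c_3)$. Put $w_\pm^*=W_\pm(h^*)$ and $v^*=V^*(w_+^*-w_-^*)$, and assume
$$w_-^*<w_M,\qquad w_+^*>w_m,\qquad w_-^*-v^*/c_1>-1. \tag{5.2}$$
For example, let $P(V)=\bar w^2(k_3-V^2)/(k_1-V^2)$ for $V>0$, with $w_m^2<\bar w^2<k_1w_Mw_m/k_3$. Then $W_+=\bar w$ wherever $\mathcal V>0$, and every small $V^*>0$ satisfies the assumptions.

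Let $u^*$ equal $(v^*,w_-^*)$ for $x<-1$, $(0,w_+^*)$ for $|x|<1$, and $(-v^*,w_-^*)$ for $x>1$. This datum consists of two boundaries that approach each other with speed $V^*$.

**Theorem 5.2.** *There are data arbitrarily close to $u^*$, and constant on the same three intervals, whose unique admissible solution is global and has infinite total variation from the collision time on.*

**Proof.** Choose $h_0\ne h_1$ close to $h^*$ with $W_+(h_0)=W_+(h_1)=:\bar w$. Define $a$, $b_0$ and $b_1$ by
$$2a=(c_1+c_3)(h_0+h_1)-2c_3\bar w,\qquad b_j=(c_1+c_3)h_j-a.$$
Then $b_0+b_1=2c_3\bar w$. As $h_0,h_1\to h^*$, we have $a\to c_1w_-^*-v^*$ and $b_j\to c_3w_+^*$.

Take $\alpha=\beta=b_0$ for $|x|<1$. For $x<-1$, take $\alpha=a$ and leave $\beta$ unperturbed. Complete the datum by symmetry.

When the left boundary receives $\beta_+=b_j$, it moves with speed $V_j=\mathcal V(h_j)>0$ and emits $\alpha_+=2c_3\bar w-b_j=b_{1-j}$. By symmetry, the two values alternate each time a wave has crossed the middle layer. During one crossing, the width of the layer is multiplied by $(c_3-V_j)/(c_3+V_j)$. So infinitely many crossings take place before the collision, which occurs in finite time.

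The wave emitted to the left alternates between the values $2c_1W_-(h_j)-a$. These are distinct, since
$$W_-(h_j)=\bar w\,\frac{k_3-V_j^2}{k_1-V_j^2}\qquad\text{and}\qquad V_0\ne V_1.$$
This wave has infinite variation, and it persists after the collision.

The strain is always close to $w_\pm^*$ or, after the collision, to $w_-^*-v^*/c_1$. By (5.2), the solution is admissible for all times. It is unique by Theorem 4.1. □

We finally allow new phases to appear. The next result involves no entropy condition, no kinetic relation and no phase pattern.

**Theorem 5.3.** *Let $u_0$ be of class $C^1$ near $x=0$, with $w_0\le w_M$, $w_0(0)=w_M$ and $v_0'(0)>0$. Let $D=(0,\epsilon)\times(-\epsilon,\epsilon)$, for any $\epsilon>0$. Then (0.1) has no bounded weak solution in $D$ with data $u_0$ and strain in $\mathcal H$ such that $TV(u(t);(-\epsilon,\epsilon))$ is bounded in $t$.*

*If moreover $w_0\equiv w_M$ near $0$, there is not even such a solution in $BV(D)$.*

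**Proof.** A solution with bounded $TV(u(t))$ belongs to $BV(D)$, by (0.1). So let $u\in BV(D)$ be a solution; we may assume that $\epsilon$ is small. Let $\iota$ be the indicator function of the set $\{w\ge w_m\}$. It is a Lipschitz function of $w\in\mathcal H$, so it belongs to $BV(D)$. Its trace at $t=0$ vanishes. Put
$$m(s)=\big(|\partial_t\iota|+c_1|\partial_x\iota|\big)\big((0,s)\times(-\epsilon,\epsilon)\big).$$
Then $m(s)\to0$ as $s\to0$. If $TV(u(t))$ is bounded, then $m(s)=O(s)$.

We use two standard facts on BV functions of two variables [2, Proposition 3.92 and Theorems 3.103, 3.107, 3.108].

- A directional derivative, and its total variation, are obtained by integrating those of the restrictions to the lines in that direction. On almost every line, the restriction has the same one-sided limits as the function itself.
- The derivative of a BV function vanishes on the set where the approximate limit of the function is $0$.

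Call a segment $\{x=z\pm c_1t,\ 0<t<s\}$ contained in $D$ *bad* if $\iota$ does not vanish almost everywhere on it. On a bad segment, $\iota$ has variation at least $1$. So in each of the two families, the bad values of $z$ have measure at most $m(s)$.

Let $G=k_1w-\sigma(w)$, so that $|G|$ is bounded by a multiple of $\iota$. By (0.1),
$$(\partial_t\pm c_1\partial_x)(c_1w\mp v)=\pm\,\partial_xG.$$
Almost every segment that is not bad lies in the set where $G$ has approximate limit $0$. The measure $\partial_xG$ vanishes on this set. Hence $c_1w\mp v$ is constant along almost every such segment.

Let $w_{lin}$ be the strain given by d'Alembert's formula with speed $c_1$. At almost every point whose two segments are not bad, we obtain both $w\le w_M$ and $w=w_{lin}$. So for small $s$, the set
$$E_s=\{0<t<s,\ |x|<\epsilon/2,\ w_{lin}>w_M\}$$
is covered by bad segments, up to a null set. Therefore
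$$|E_s|\le2s\,m(s). \tag{5.3}$$

Since $w_0'(0)=0$, we have $w_{lin}=w_M+v_0'(0)\,t+o(t+|x|)$. Hence $|E_s|/s^2\to\infty$, which contradicts (5.3) if $m(s)=O(s)$. If $w_0\equiv w_M$ near $0$, then $|E_s|\ge cs$ for some $c>0$. This contradicts (5.3) and $m(s)\to0$. □

**Corollary 5.1.** *There is a nonempty $C^1$-open set of data, with strain in the interior of phase 1, that has the following property. No weak solution with strain in $\mathcal H$ and locally bounded $TV(u(t))$ exists for all times, if nucleation is forbidden as long as the linear solution stays in phase 1.*

**Proof.** Let $w_0$ be a constant $\bar w\in(-1,w_M)$. Let $v_0$ be smooth, with $v_0'>0$ on $(-1,1)$, $v_0'=0$ elsewhere, and $v_0(1)-v_0(-1)>2c_1(w_M-\bar w)$. The linear solution is
$$w=\bar w+\frac{v_0(x+c_1t)-v_0(x-c_1t)}{2c_1}.$$
It reaches $w_M$ at a first time $T$, on a compact set of points $x$. At such a point, at least one of $x\pm c_1T$ lies in $(-1,1)$, since otherwise $w=\bar w$ or $w>w_M$. So $\partial_xv=\partial_tw>0$ there.

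By compactness, these properties persist under small $C^1$ perturbations of the data. We apply Theorem 5.3 at the first time of contact. □

**Remark 5.2.** 1) The restriction on nucleation in Corollary 5.1 is the rule (1.12) of [13].

2) If $w_L^*=w_M$, Theorem 5.3 applies to arbitrarily small smooth perturbations of $u^*$. So some condition such as (3.2) is necessary, both here and in [13, Theorem 4.3].

For comparison with [13, Theorem 4.3], we collect what has been proved for one boundary.

**Theorem 5.4.** *Let $u^*$ be an interior Riemann datum, whose phase boundary may be stationary, subsonic, sonic or supersonic. Every measurable datum that is sufficiently close to $u^*$ in $L^\infty$ has a global admissible solution.*

*If the datum has finite total variation, of any size, the solution is unique, and $u(t)$ and $\chi'$ have uniformly bounded variation. If $0<|V^*|<c_3$, finite quadratic variation is enough for uniqueness. Neither exponent can be increased in general.*

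**Remark 5.3.** Three questions are not settled here.

1) We do not continue solutions beyond $T^*$. By Theorem 5.3, a general continuation would have to leave the class BV.

2) For BV data with $N\ge3$, uniqueness remains open when a boundary is supersonic after a collision.

3) Our proofs use the linearity of the stress in each phase, and they do not cover the nonlinear materials of [3], [6], [7] and [10].
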